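\documentclass[11pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,cite,setspace,hyperref,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The connectivity threshold for reconfiguring dominating sets\\ in graphs without a $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspace

\begin{abstract}
For a graph $G$, let $\Gamma(G)$ be the largest order of a minimal dominating set,
and let $D_k(G)$ be the graph on the dominating sets of order at most $k$
in which two sets are adjacent if they differ in one vertex.
We prove that, if $t\geq 4$ and $G$ has no $K_t$ minor,
then $D_k(G)$ is connected for every $k\geq \Gamma(G)+t-3$.
This is best possible for every $t$.
The case $t=5$ confirms the conjecture of Bousquet, Joffard, and Ouvrard
that $D_{\Gamma(G)+2}(G)$ is connected for every planar graph $G$,
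and for planar graphs we find transformations whose length is optimal up to a constant factor.
We also determine the worst-case excess of the connectivity threshold over $\Gamma(G)$
exactly in terms of the order, the chromatic number, and the treewidth,
and up to an additive constant in terms of the pathwidth and the genus.
Finally, we show that this excess is unbounded for triangle-free graphs,
which answers a question of Mynhardt, Roux, and Teshima.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
Let $G$ be a graph of order $n(G)$ and independence number $\alpha(G)$.
A set $X$ of vertices {\it dominates} a set $U$ if $U$ is contained in the closed neighborhood $N[X]$,
and $X$ is a {\it dominating set} if it dominates $V(G)$.
The largest order of an inclusion-wise minimal dominating set is denoted by $\Gamma(G)$.
Maximal independent sets are minimal dominating sets, so $\alpha(G)\leq \Gamma(G)$.
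The graph $D_k(G)$ has the dominating sets of order at most $k$ as its vertices,
and two of them are adjacent if their symmetric difference has exactly one element.
If $D$ and $D'$ lie in the same component of $D_k(G)$, then $D$ {\it $k$-transforms} to $D'$.
Let
$$\sigma(G)=\min\big\{ s\geq 0: D_k(G)\mbox{ is connected for every }k\geq \Gamma(G)+s\big\}.$$
If $G$ has an edge, then $\sigma(G)\geq 1$,
and $\Gamma(G)+\sigma(G)$ is the connectivity threshold usually denoted by $d_0(G)$.

This threshold was introduced by Haas and Seyffarth \cite{hase1},
who proved $\sigma(G)\leq 1$ for bipartite and for chordal graphs; see \cite{cuflho,myna} for surveys.
Suzuki, Mouawad, and Nishimura \cite{sumoni} found a planar graph with $\sigma(G)\geq 2$,
and asked whether $D_{\Gamma(G)+2}(G)$ is always connected.
Motivated by this question, Rautenbach and Redl \cite{rare} measured the number of additional vertices
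against $\max\{ |D|,|D'|\}$ instead of $\Gamma(G)$.
They showed that, in this sense, $O(\sqrt{n})$ additional vertices suffice in every proper minor-closed class,
and that $\Omega(\sqrt{n})$ may be needed on the torus.

For general graphs, the question has a negative answer, due to Mynhardt, Roux, and Teshima \cite{myrote}.
For $\ell\geq 3$, let $G_\ell$ arise from the Cartesian product $K_\ell\,\Box\,K_{1,\ell-1}$
by adding a vertex adjacent to the copy of $K_\ell$ that corresponds to the center of the star.
They proved that $\sigma(G_\ell)=\ell-1$.
The graph $G_\ell$ has order $\ell^2+1$, chromatic number $\ell+1$,
treewidth $\ell$, and pathwidth at most $2\ell-1$ (see \cite{bojoou} for the two widths).
In particular, it has no $K_{\ell+2}$ minor.

To our knowledge, the best upper bounds for minor-closed classes are those of
Bousquet, Joffard, and Ouvrard \cite{bojoou}.
They proved $\sigma(G)\leq 3$ for planar graphs,
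$\sigma(G)=O(t\sqrt{\log t})$ for graphs without a $K_t$ minor,
and $\sigma(G)\leq w+1$ for graphs of treewidth $w$, in each case with transformations of linear length.
They conjectured that $\sigma(G)\leq 2$ for planar graphs,
and left open the gaps between their bounds and the graphs $G_\ell$
for excluded complete minors and for pathwidth.

Our main result proves their conjecture and closes the first gap completely.

\begin{theorem}\label{theorem1}
If $t\geq 4$ and $G$ is a graph without a $K_t$ minor, then
$$\sigma(G)\leq t-3.$$
\end{theorem}
Equality holds for $K_2$ if $t=4$, and for $G_{t-2}$ if $t\geq 5$.
It follows that the maximum of $\sigma(G)$ over the graphs of treewidth $w\geq 2$ is exactly $w-1$.

The proof of Theorem \ref{theorem1} does not provide short transformations.
Our second result does so, at the optimal threshold for planar graphs,
and with one more additional vertex for graphs without a $K_t$ minor,
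because these contain no subdivision of $K_{t-1,t-1}$.
Note that every transformation of $D$ to $D'$ needs at least $|D\triangle D'|$ steps.

\begin{theorem}\label{theorem2}
For every positive integer $s$, there is a constant $c_s$ with the following property.
If $G$ contains no subdivision of $K_{s+1,s+1}$ and $k\geq \Gamma(G)+s$,
then every two vertices $D$ and $D'$ of $D_k(G)$ are at distance at most $c_s|D\triangle D'|$.
If $G$ is planar and $k\geq \Gamma(G)+2$, then their distance is at most $5|D\triangle D'|+20$.
\end{theorem}
Our third result concerns other parameters.

\begin{theorem}\label{theorem3}
Let $G$ be a graph, let $s\geq 2$ be an integer, and let $k\geq \Gamma(G)+s$.
Each of the following conditions implies that $D_k(G)$ is connected and has diameter at most $6n(G)$.
\begin{enumerate}[(i)]
\item $n(H)\leq (s+2)\alpha(H)$ for every induced subgraph $H$ of $G$.
This holds if $G$ is $(s+2)$-colorable.
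\item $n(G)\leq (s+2)^2$.
\item $G$ has pathwidth at most $2s-4$.
\item $G$ has orientable genus $g$, and $s\geq (12g)^{1/3}+5$.
\end{enumerate}
\end{theorem}
Together with the graphs $G_\ell$, this shows that the maximum of $\sigma(G)$ is
\begin{itemize}
\item $\chi-2$ for graphs of chromatic number $\chi\geq 4$,
\item $\lceil\sqrt{n}\rceil-2$ for graphs of order $n\geq 10$,
\item between $\lceil w/2\rceil-1$ and $\lceil w/2\rceil+2$ for graphs of pathwidth at most $w$, and
\item $(12g)^{1/3}+O(1)$ for graphs of genus at most $g$.
\end{itemize}
The third item settles the pathwidth problem from \cite{bojoou}.
For $t\geq 5$, Theorem \ref{theorem1} would follow from Theorem \ref{theorem3}(i) and Hadwiger's conjecture.
However, that conjecture is disproved in the recent preprint \cite{op},
and our proof of Theorem \ref{theorem1} uses no coloring theorem.

In the known graphs with large $\sigma(G)$, the obstruction consists of large cliques.
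Mynhardt, Roux, and Teshima \cite[Question 1]{myrote} asked whether $\sigma(G)\leq 1$
for every triangle-free graph $G$.
Our last result shows that no constant bound holds, while excluding short even cycles does suffice.

\begin{theorem}\label{theorem4}
For every positive integer $q$, there is a triangle-free graph $G$ with $\sigma(G)\geq q$.
In contrast, every graph $G$ without cycles of length $4$ or $6$ satisfies $\sigma(G)\leq 1$.
\end{theorem}
Each of the next four sections proves one of these theorems.

\section{Proof of Theorem \ref{theorem1}}

We begin with some notation and facts that are used throughout the paper.
We write $X-x$ for $X\setminus\{ x\}$,
and $N(X)$ for the set of all vertices that have a neighbor in $X$.
A vertex of $X$ is {\it isolated in $X$} if it has no neighbor in $X$.
For $x\in X$, let
$$P(x,X)=\big\{ v\in V(G):N[v]\cap X=\{ x\}\big\}$$
be the set of {\it private neighbors} of $x$.
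A dominating set $X$ is minimal if and only if $P(x,X)\neq\emptyset$ for every $x\in X$.
If $X$ and $Y$ are dominating sets with $|X\cup Y|\leq k$,
then $X$ $k$-transforms to $Y$ via $X\cup Y$ in $|X\triangle Y|$ steps.
If $I$ is independent, then its union with a minimal dominating set of $G-N[I]$
is a minimal dominating set of $G$, and so
\begin{equation}\label{e1}
\Gamma(G-N[I])\leq \Gamma(G)-|I|.
\end{equation}
We also use the theorem of Haas and Seyffarth \cite{hase2} that
{\it all maximal independent sets of $G$ lie in the same component of $D_{\Gamma(G)+1}(G)$.}

\begin{lemma}\label{lemmasub}
Let $X$ and $Y$ be dominating sets such that $(X\cup Y)\setminus\{ x,y\}$ is not dominating
for any $x\in X\setminus Y$ and $y\in Y\setminus X$.
For every such pair, there is a vertex $v_{xy}$ with
\begin{equation}\label{e2}
N[v_{xy}]\cap (X\cup Y)=\{ x,y\}.
\end{equation}
In particular, $G$ contains a subdivision of the complete bipartite graph with parts $X\setminus Y$ and $Y\setminus X$.
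\end{lemma}
\begin{proof}
Let $v_{xy}$ be a vertex that is not dominated by $(X\cup Y)\setminus\{ x,y\}$.
Since both $X$ and $Y$ dominate it, (\ref{e2}) holds.
The vertices $v_{xy}$ are distinct.
Either $v_{xy}\in\{ x,y\}$ and $xy$ is an edge,
or $v_{xy}$ is a common neighbor of $x$ and $y$ outside of $X\cup Y$.
\end{proof}
This lemma already implies the conjecture for planar graphs.
Indeed, if $D_{\Gamma(G)+2}(G)$ is disconnected,
then choose minimal dominating sets $X$ and $Y$ in different components with $|X\cup Y|$ minimum.
Both $X\setminus Y$ and $Y\setminus X$ have at least three elements.
A minimal dominating set within $(X\cup Y)\setminus\{ x,y\}$
would lie in the component of $X$ as well as in that of $Y$.
Hence, Lemma \ref{lemmasub} yields a subdivision of $K_{3,3}$.
The idea of comparing minimal dominating sets by the order of their union is from \cite{myrote}.
The same argument gives $\sigma(G)\leq t-2$ in the setting of Theorem \ref{theorem1},
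and the rest of this section is needed for the exact bound.

\medskip

Let $p=t-2\geq 2$, and suppose that $G$ is a counterexample of minimum order.
Thus, $G$ has no $K_{p+2}$ minor, and $D_k(G)$ is disconnected for some
$$k\geq \Gamma(G)+p-1.$$
A vertex of $D_k(G)$ is {\it good} if it lies in the component containing the maximal independent sets,
and {\it bad} otherwise.
Every minimal dominating set is good or bad, and every dominating subset of a bad set is bad.

A {\it frame} is a family of disjoint vertex sets that induce connected subgraphs,
divided into {\it rows} and {\it columns},
such that there is an edge between every row and every column.
We use the excluded minor through the following two statements.
\begin{itemize}
\item[(F1)] In a frame with at least $p+1$ rows and at least $p$ columns,
every path between two different rows meets a column.
The same holds with rows and columns exchanged.
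\item[(F2)] In a frame with at least $p$ rows and at least $p$ columns in which an edge joins two rows,
every path between two different columns meets a row.
\end{itemize}
If (F1) fails, then $G$ has as a minor the graph $K_{p+1,p}$ with an additional edge in the larger part.
If (F2) fails, then $G$ has as a minor the graph $K_{p,p}$ with an additional edge in each part.
Contracting $p-1$ or $p-2$ disjoint edges, respectively, that avoid the ends of the additional edges
yields $K_{p+2}$.

\begin{lemma}\label{lemmared}
Let $X$ be a bad set.
\begin{enumerate}[(i)]
\item No vertex is isolated in $X$.
\item There is no non-empty set $F\subseteq X$ such that $L=V(G)\setminus N[F]$ is non-empty,
$X\setminus F\subseteq L$, and $P(f,F\cup L)\neq\emptyset$ for every $f\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $F$ is as in (ii).
The union of $F$ with a (minimal) dominating set of $G[L]$ is a (minimal) dominating set of $G$.
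Hence, $k-|F|\geq \Gamma(G[L])+p-1$, and $D_{k-|F|}(G[L])$ is connected by the choice of $G$.
Since $X\setminus F$ dominates $L$, the set $X$ $k$-transforms to $F\cup I$,
where $I$ is a maximal independent set of $G[L]$.

If $v$ is isolated in $X$, then either $X=\{ v\}$, or the above applies to $F=\{ v\}$.
In both cases, $X$ $k$-transforms to a maximal independent set, which proves (i).
For general $F$, the vertices of $I\neq\emptyset$ are isolated in $F\cup I$.
So $F\cup I$ is good by (i), which proves (ii).
\end{proof}
The graph $G$ is connected.
Otherwise, Lemma \ref{lemmared}(ii) fails for a bad minimal dominating set $X$,
the vertex set $L$ of a component, and $F=X\setminus L$.

A {\it region} is a pair $(F,R)$ of disjoint vertex sets such that
\begin{itemize}
\item[(R1)] $G-R$ is connected or empty,
\item[(R2)] $F$ dominates $V(G)\setminus R$ but not $V(G)$,
\item[(R3)] $P(f,F\cup R)\neq\emptyset$ for every $f\in F$, and
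\item[(R4)] $F\cup R$ contains a bad set.
\end{itemize}
For example, $(\emptyset,V(G))$ is a region.
We fix a region $(F,R)$ with $|R|$ minimum, and a bad minimal dominating set $A\subseteq F\cup R$.
By (R2) and (R3), every dominating subset of $F\cup R$ contains $F$ and meets $R$.

\begin{lemma}\label{lemmaroot}
For every $a\in A\cap R$, there are minimal dominating sets $X,Y\subseteq F\cup R$ such that,
with $X'=X\setminus Y$ and $Y'=Y\setminus X$, the following hold.
\begin{enumerate}[(i)]
\item $X$ is bad, and $|X'|,|Y'|\geq p$.
\item For all $x\in X'$ and $y\in Y'$, there is a vertex $v_{xy}$ satisfying (\ref{e2}).
\item $a\in X'$, and $N[y]\cap (X\cup Y)=\{ a,y\}$ for every $y\in Y'$.
\item $X\setminus A\subseteq N(a)\cap Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(J,S)$ {\it admissible} if $a\in J\subseteq A$,
the set $S$ is an independent subset of $(R\cap N(a))\setminus N[J-a]$,
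and $J\cup S$ contains a bad set.
The pair $(A,\emptyset)$ is admissible.
Choose an admissible pair with $J$ minimal and, subject to this, with $S$ maximal.
We have $F\subseteq J-a$, and hence $N(a)\setminus N[J-a]\subseteq R$ by (R2).
Therefore, $S$ is a maximal independent subset of $N(a)\setminus N[J-a]$.
Note that
\begin{equation}\label{e3}
N[y]\cap (J\cup S)=\{ a,y\}\quad\mbox{for every $y\in S$.}
\end{equation}

Let $Z\subseteq J\cup S$ be bad.
If $a\notin Z$, then, by (\ref{e3}), every vertex of $S$ belongs to $Z$ and is isolated in $Z$.
Lemma \ref{lemmared}(i) gives $S=\emptyset$, and so $Z\subseteq A-a$, contrary to the minimality of $A$.
Hence, $a\in Z$, the pair $(Z\cap J,S)$ is admissible, and the choice of $J$ implies $J\subseteq Z$.
We have shown that {\it every bad subset of $J\cup S$ contains $J$}.

By Lemma \ref{lemmared}(i), the vertex $a$ has a neighbor in $J\cup S$,
and by the maximality of $S$, the set $(J-a)\cup S$ dominates $N(a)$.
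So $(J-a)\cup S$ is dominating, and its minimal dominating subsets are good.
Choose minimal dominating sets $X,Y\subseteq J\cup S$, with $X$ bad and $Y$ good,
such that $|X\cup Y|$ is minimum and, subject to this, $a\notin Y$ if possible.
Since $|X\cup Y|\geq k+1\geq \Gamma(G)+p$, we obtain (i).
If $(X\cup Y)\setminus\{ x,y\}$ contained a minimal dominating set $Z$ for some $x\in X'$ and $y\in Y'$,
then $Z$ could replace $X$ or $Y$, and the union would be smaller.
So (ii) follows from Lemma \ref{lemmasub}.
Since $J\subseteq X$, we have $Y'\subseteq S$, and (\ref{e3}) gives the second part of (iii).

Suppose that $a\in Y$.
The set $(X\cup Y)-a$ is not dominating,
because a minimal dominating subset of it would be good and a better choice than $Y$.
Hence, $P(a,X\cup Y)\neq\emptyset$.
By (\ref{e3}), there is no edge between $X'$ and $Y'$, and so $v_{xy}\notin X\cup Y$ for all $x\in X'$ and $y\in Y'$.
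Consider the frame with the columns $\{ y\}$ for $y\in Y'$,
the row $\{ a\}$, and the rows $\{ x\}\cup\{ v_{xy}:y\in Y'\}$ for $x\in X'$.
Let $L$ be the vertex set of a component of $G-Y'$ that meets $X'$.
By (F1), we have $a\notin L$.
As $a$ dominates $Y'$, the set $F'=X\setminus L$ satisfies $N[F']=V(G)\setminus L$.
Every $f\in F'$ has a private neighbor $v\in P(f,X)\setminus Y'$:
if $f\neq a$, then any element of $P(f,X)$ will do, and if $f=a$, then we take an element of $P(a,X\cup Y)$.
The vertex $v$ lies in the same component of $G-Y'$ as $f$, and hence $v\in P(f,F'\cup L)$.
This contradicts Lemma \ref{lemmared}(ii).

Thus, $a\notin Y$, which completes (iii).
Now (\ref{e3}) implies $S\subseteq Y$, and (iv) follows from $X\setminus A\subseteq S$.
\end{proof}
In the next two lemmas, $a$ is an arbitrary vertex of $A\cap R$, and $X$ and $Y$ are given by Lemma \ref{lemmaroot}.
Let
$$C=X\cap Y\qquad\mbox{and}\qquad W=X'\cup\bigcup_{x\in X'}P(x,X).$$
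By Lemma \ref{lemmaroot}(iii), the set $Y'$ is independent, and we may take $v_{ay}=y$ for every $y\in Y'$.
A vertex $x\in X'-a$ has no neighbor in $Y'$, so $v_{xy}\notin X\cup Y$ for every $y\in Y'$.
Since $Y$ is dominating,
\begin{equation}\label{e4}
\mbox{every vertex of $X'-a$ has a neighbor in $C$.}
\end{equation}
For all $x\in X'$ and $y\in Y'$, we have $v_{xy}\in P(x,X)\setminus X$.
The {\it standard frame} has the columns $\{ y\}$ for $y\in Y'$, the row $\{ a\}$,
and the rows $\{ x\}\cup\{ v_{xy}:y\in Y'\}$ for $x\in X'-a$.
It lies within $W$, and $W\subseteq N[X']$, so $G[W]$ is connected.
Furthermore, $W\cap C=\emptyset$.
Finally, $F\subseteq C$ and (R2) imply $W\subseteq R$.
From now on, we identify components with their vertex sets.

\begin{lemma}\label{lemmacomp}
The set $C$ is contained in a single component $B$ of $G-W$.
\end{lemma}
\begin{proof}
Call a component $Q$ of $G-W$ {\it full} if it dominates $P(x,X)$ for some $x\in X'$.

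Suppose that $Q$ meets $C$ and is not full. We claim that $(X\setminus Q,Q)$ is a region.
Since $G$ and $G[W]$ are connected, (R1) holds.
The set $X'$ dominates $W$, every other component of $G-W$ is dominated by $X\setminus Q$,
and $X$ is a minimal dominating set that meets $Q$. This gives (R2).
As $Q$ is not full, (R3) holds for the vertices of $X'$.
For $c\in C\setminus Q$, the set $P(c,X)$ avoids $W$, and hence lies in the component of $G-W$ containing $c$.
So (R3) holds for $c$ as well.
The set $X$ shows (R4), and the claim follows.

Since $\emptyset\neq W\subseteq R$, the choice of $R$ implies $Q\not\subseteq R$.
By (R1) for $(F,R)$, at most one component of $G-W$ is not contained in $R$.
Consequently,
\begin{equation}\label{e5}
\mbox{at most one component of $G-W$ meets $C$ and is not full.}
\end{equation}
It remains to show that there is no full component.

Suppose that $Q$ is a component that dominates $P(x_0,X)$, where $x_0\in X'$.
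In the standard frame, move each vertex $v_{x_0y}$ to the column of $y$, which changes nothing if $x_0=a$.
Adding $Q$ as a new row yields a frame with at least $p+1$ rows whose columns lie in $W\setminus X'$.
By (F1), the set $X'$ is independent, no component of $G-W$ has two neighbors in $X'$, and $Q$ has no neighbor in $X'$.
The last statement holds for every full component.
By Lemma \ref{lemmared}(i), every vertex of $X'$ now has a neighbor in $C$.
Taking such neighbors for two vertices of $X'$,
we find two distinct components of $G-W$ that meet $C$ and are not full, contrary to (\ref{e5}).
\end{proof}

\begin{lemma}\label{lemmaend}
The vertex $a$ has no neighbor in $C$, and $X=A$.
\end{lemma}
\begin{proof}
If $|X'|\geq p+1\geq 3$, then, by (\ref{e4}), two rows of the standard frame are joined by a path through $B$,
contrary to (F1). Hence, $|X'|=p\leq |Y'|$.

Suppose that $X'$ dominates $N[Y']$.
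The graph $G'=G-N[Y']$ contains $C$ and $X'-a$, and $C$ is a dominating set of $G'$ of order at most $k-p$.
By (\ref{e1}), we have $k-p\geq \Gamma(G')+p-1$, so $D_{k-p}(G')$ is connected by the choice of $G$.
Hence, within $G'$, the set $C$ $(k-p)$-transforms to a maximal independent set $I$ of $G'$ that contains a vertex of $X'-a$.
Adding $X'$ to all sets of this transformation shows that $X$ $k$-transforms to $X'\cup I$ in $G$.
The set $Y'\cup I$ is a maximal independent set of $G$, and
$$|(X'\cup I)\cup (Y'\cup I)|\leq |Y'\cup I|+|X'\setminus I|\leq \Gamma(G)+p-1\leq k.$$
So $X$ is good, a contradiction.

Therefore, some vertex $w\in N[Y']$ is not dominated by $X'$.
It lies outside of $W$ and is dominated by $C$, and so $w\in B$.
Thus, there is an edge between $B$ and $Y'$.
If $a$ had a neighbor in $C$, then, by (\ref{e4}), we could add $B$ to the standard frame as a new column.
The resulting frame would have $p$ rows, at least $p+1$ columns, and an edge between two columns, contrary to (F1).
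Hence, $a$ has no neighbor in $C$.
Now Lemma \ref{lemmaroot}(iv) implies $X\subseteq A$, and $X=A$ because $A$ is minimal.
\end{proof}
We obtain the final contradiction by applying these lemmas to two different vertices.
Fix $a\in A\cap R$, and keep the above notation.
By Lemmas \ref{lemmared}(i) and \ref{lemmaend}, the vertex $a$ has a neighbor in $X'$.
Apply (F2) to the frame with the rows $\{ x\}$ for $x\in X'$ and the columns $\{ v_{xy}:x\in X'\}$ for $y\in Y'$.
It follows that the columns lie in distinct components of $G-X'$.
Since $B$ lies in a single component of $G-X'$, and $p\geq 2$,
there is some $y\in Y'$ whose column lies in a component $Q$ of $G-X'$ that avoids $C$.
As $A=X'\cup C$, we have
\begin{equation}\label{e6}
N[Q]\setminus A\subseteq Q\qquad\mbox{and}\qquad N[Q]\cap A\subseteq X'.
\end{equation}
Let $b\in X'-a$, and note that $b\in A\cap R$.
We mark the objects obtained by applying Lemma \ref{lemmaroot} to $b$ with a tilde.
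By Lemma \ref{lemmaend}, we have $\tilde{X}=A$, and $b$ has no neighbor in $\tilde{C}=A\setminus \tilde{X}'$.

The vertex $v_{by}$ lies in $Q\cap P(b,A)$, and $b\notin\tilde{Y}$.
Hence, $v_{by}$ is dominated by some $z\in\tilde{Y}\setminus A=\tilde{Y}'$, and $z\in Q$ by (\ref{e6}).
For every $x\in\tilde{X}'$, the vertex $\tilde{v}_{xz}$ lies in $N[z]\setminus A$ and is adjacent to $x$.
By (\ref{e6}), we obtain first $\tilde{v}_{xz}\in Q$ and then $x\in X'$.
Thus, $\tilde{X}'\subseteq X'$, that is, $C\subseteq\tilde{C}$.
But $b$ has a neighbor in $C$ by (\ref{e4}).
This contradiction proves Theorem \ref{theorem1}. $\Box$

\section{Proof of Theorem \ref{theorem2}}

Let $G$, $s$, and $k$ be as in the theorem.
Mader \cite{ma} proved that sufficiently large average degree forces a subdivision of any given graph.
Hence, there is an integer $d\geq s$, depending only on $s$,
such that every bipartite graph that has a subdivision in $G$ has average degree less than $d+1$.
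If $G$ is planar, then we may take $s=2$ and $d=3$.
Let $m=k-s$.
Since $m\geq\Gamma(G)$, every dominating set of order at least $m$ contains one of order exactly $m$.

\begin{lemma}\label{lemmalocal}
If $j\geq s$, and $X$ and $Y$ are dominating sets of order $m$ with $|X\setminus Y|\leq j$,
then their distance in $D_k(G)$ is at most $s2^{j-s+1}$.
\end{lemma}
\begin{proof}
We use induction on $j$.
If $j=s$, then $|X\cup Y|\leq k$, and $2s$ steps suffice.
So we may assume that $|X\setminus Y|=|Y\setminus X|=j\geq s+1$.
By Lemma \ref{lemmasub}, there are $x\in X\setminus Y$ and $y\in Y\setminus X$
such that $(X\cup Y)\setminus\{ x,y\}$ is dominating.
This set has order $m+j-2\geq m$, and hence contains a dominating set $Z$ of order $m$.
Since $|Z\setminus X|,|Z\setminus Y|\leq j-1$, the induction hypothesis applies to $Z$ and $X$, and to $Z$ and $Y$.
\end{proof}
The next lemma is a variant of an exchange argument of Bousquet, Joffard, and Ouvrard \cite{bojoou}.

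\begin{lemma}\label{lemmaexchange}
If $X$ and $Y$ are distinct dominating sets of order $m$,
then there is a dominating set $X_1$ of order $m$ with $|X_1\setminus X|\leq d$ and $|X_1\setminus Y|<|X\setminus Y|$.
\end{lemma}
\begin{proof}
Start with the bipartite graph formed by the edges of $G$ between $X\setminus Y$ and $Y\setminus X$.
For every $x\in X\setminus Y$ and every $v\in P(x,X)\setminus (X\cup Y)$,
choose one neighbor $y\in Y$ of $v$, which is necessarily not in $X$, and add the edge $xy$ if it is not yet present.
The resulting bipartite graph has a subdivision in $G$, and its two parts have the same order.
So some $x\in X\setminus Y$ has all its neighbors in a set $Z\subseteq Y\setminus X$ with $1\leq |Z|\leq d$.
By construction, $Z$ dominates $P(x,X)$.
Hence, $(X-x)\cup Z$ is a dominating set of order at least $m$,
and any dominating subset $X_1$ of order $m$ is as required.
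\end{proof}
Let $c=s2^{d-s}$.
By the two lemmas, any two dominating sets $X$ and $Y$ of order $m$
are at distance at most $2c|X\setminus Y|=c|X\triangle Y|$ in $D_k(G)$.

Now, let $D$ and $D'$ be distinct vertices of $D_k(G)$, and let $\delta=|D\triangle D'|$.
If $|D\cup D'|\leq k$, then their distance is $\delta$.
Otherwise, turn $D$ into a dominating set $X$ of order $m$
by either removing at most $s$ vertices or adding vertices of $D'\setminus D$,
and turn $D'$ into a dominating set $Y$ of order $m$ in the same way.
This takes at most $\delta+2s$ steps in total.
Since $X\cup Y\subseteq D\cup D'$ and $|X\cap Y|\geq |D\cap D'|-2s$, we have $|X\triangle Y|\leq\delta+2s$.
So the distance between $D$ and $D'$ is at most
$$(c+1)(\delta+2s)\leq (c+1)(2s+1)\delta.$$
For planar graphs, $c=4$, and the left-hand side is $5\delta+20$.
Theorem \ref{theorem2} follows. $\Box$

\section{Proof of Theorem \ref{theorem3}}

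We first transform the two given sets to maximal independent sets, and then transform these to each other.
For the second part, we need a quantitative version of the theorem of Haas and Seyffarth, which uses one more vertex.

\begin{lemma}\label{lemmaind}
If $k\geq\alpha(G)+2$, then every two maximal independent sets $I$ and $I'$ of $G$
are at distance at most $2n(G)$ in $D_k(G)$.
\end{lemma}
\begin{proof}
Start with $I$.
As long as the current maximal independent set is not $I'$, perform the following round.
Add a missing vertex $v\in I'$.
While $v$ has a neighbor $u$ in the current set $D$,
add the vertices of a maximal independent subset $T$ of $P(u,D)$, and then remove $u$.
The vertices of $T$ have no neighbor in $D-u$.
Hence, all sets are dominating, $D-v$ remains independent,
and $|D\cup T|\leq\alpha(G)+2$, because $(D\cup T)\setminus\{ u,v\}$ is independent.
The round ends with a maximal independent set.

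No vertex of $I'$ is ever removed.
A removed vertex has a neighbor in $I'$ that stays in the current set,
so it never again is a private neighbor of a vertex outside of $I'$, and it is never added again.
Thus, every vertex is involved in at most two steps.
\end{proof}
We state the next lemma for $s\geq 1$, since it is used again in the last section.

\begin{lemma}\label{lemmagreedy}
Let $s\geq 1$ and $k\geq\Gamma(G)+s$.
Suppose that some vertex of $D_k(G)$ does not $k$-transform to a maximal independent set in at most $2n(G)$ steps.
Then there are an induced subgraph $H$ of $G$, integers $m\geq s+2$ and $r\geq 0$,
and a dominating set $A$ of $H$ of order $m$ in which no vertex is isolated, such that
\begin{enumerate}[(a)]
\item $\alpha(H)\leq\Gamma(H)\leq m+r$,
\item for every $a\in A$, the set $P(a,A)$, taken in $H$, has a maximal independent subset $S_a$ with $|S_a|\geq s+r+1$, and
\item if $s\geq 2$, then $n(H)>m(s+r+2)$.
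\end{enumerate}
\end{lemma}
\begin{proof}
Starting with the given dominating set, we proceed in rounds.
Each round begins by removing vertices until the current set $D$ is a minimal dominating set.
Let $I$ be the set of vertices that are isolated in $D$, and let $A=D\setminus I$.
If $A=\emptyset$, then we stop.
Otherwise, let $H=G-N[I]$, $m=|A|$, and $r=k-s-|D|\geq 0$.
The set $A$ is a dominating set of $H$ in which no vertex is isolated, and (a) follows from (\ref{e1}).
For $a\in A$, the set $P(a,A)$ in $H$ equals the non-empty set $P(a,D)$ in $G$.
Let $S_a$ be a maximal independent subset of it.

If $|S_a|\leq s+r$ for some $a\in A$, then we add $S_a$, remove $a$, and end the round.
Otherwise, (b) holds, and the sets $\{ a\}\cup S_a$ induce disjoint stars.
Since $S_a\cup\{ b\}$ is independent for $b\in A-a$, statement (a) implies $m\geq s+2$.
If (c) holds as well, then we are done.

So let $s\geq 2$ and $n(H)\leq m(s+r+2)$.
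Then the stars cover $V(H)$, and $P(b,A)=S_b$ has order exactly $s+r+1$ for every $b\in A$.
Fix $a\in A$ and a set $Z\subseteq S_a$ of order $r+2$, and let
$$B=\{ b\in A-a:S_b\subseteq N(Z)\}.$$
Suppose that no vertex of $B$ has a neighbor in $A-a$.
The set
$$M=B\cup\big(V(H)\setminus (A\cup N(Z))\big)$$
contains $Z$ and meets every star, so it is a dominating set of $H$.
The vertices of $Z$ are isolated in $M$, and $N[b]\cap M\subseteq\{ b\}\cup S_b$ for every $b\in A-a$.
Hence, a minimal dominating subset of $M$ has at least $|Z|+m-1=m+r+1$ elements, contrary to (a).
So some $b\in B$ has a neighbor in $A-a$.
We end the round by adding $Z$, removing $b$, adding $S_a\setminus Z$, and removing $a$.
All these sets are dominating, and their order is at most
$$\max\{ |D|+r+2,\ |D|-1+(s+r+1)\}=k.$$

In both kinds of rounds, exactly the vertices of $S_a$ are added,
and at the end all vertices of $I\cup S_a$ are isolated in the current set.
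Hence, an added vertex is never removed.
Unless the desired subgraph is found, the process therefore reaches a maximal independent set within $2n(G)$ steps.
\end{proof}
Let $s\geq 2$.
By Lemma \ref{lemmaind}, it suffices to show that each of the conditions (i)--(iv)
excludes a subgraph $H$ as in Lemma \ref{lemmagreedy}.
Such a subgraph satisfies
\begin{equation}\label{e7}
n(H)>m(s+r+2)\geq (s+2)(m+r)\geq (s+2)\max\{ \alpha(H),s+2\},
\end{equation}
which contradicts both (i) and (ii).

Suppose that (iii) holds.
A path decomposition assigns closed real intervals to the vertices of $H$
such that adjacent vertices have intersecting intervals, and every point lies in at most $2s-3$ intervals.
For each $a\in A$, choose two vertices of $S_a$ whose intervals include
the leftmost and the rightmost point used by $S_a$, and call the other vertices of $S_a$ {\it inner}.
The intervals of $a$ and of the two chosen vertices together cover the intervals of all inner vertices of $S_a$.
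Consequently, every point lies in intervals of inner vertices from at most $s-2$ of the sets $S_a$.
In particular, $s\geq 3$.

For each $a$, split the union of the intervals of the inner vertices of $S_a$ into its connected pieces.
Every point lies in at most $s-2$ pieces.
Since interval graphs are perfect, the pieces can be colored with $s-2$ colors so that intersecting pieces receive distinct colors.
As each $S_a$ is independent, this gives a proper coloring of all inner vertices. Hence,
$$\alpha(H)\geq\frac{m(s+r-1)}{s-2}=m+\frac{m(r+1)}{s-2}>m+r,$$
contrary to (a).

Suppose that (iv) holds.
By (\ref{e7}) and Tur\'{a}n's theorem, $H$ has average degree more than $s+1$.
By Euler's formula, $H$ has at most $3n(H)+6g$ edges.
Therefore, $(s-5)^3\leq (s-5)n(H)<12g$, a contradiction.
This proves Theorem \ref{theorem3}. $\Box$

\medskip

It remains to justify the lower bounds listed after Theorem \ref{theorem3}.
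The first three follow from the stated properties of $G_\ell$, since adding isolated vertices does not change $\sigma$.
For the last one, note that $G_\ell$ arises from $\ell$ disjoint cliques of order at most $\ell+1$ by adding $\ell(\ell-1)$ edges.
The graph $K_{\ell+1}$ has genus $\lceil(\ell-2)(\ell-3)/12\rceil$ by \cite{riyo},
and adding an edge increases the genus by at most one.
Hence, $G_\ell$ has genus at most $\ell^3/12+\ell^2\leq (\ell+4)^3/12$, while $\sigma(G_\ell)=\ell-1$.

\section{Proof of Theorem \ref{theorem4}}

Our construction follows the pattern of those in \cite{myrote,sumoni},
but replaces their cliques by blow-ups of a triangle-free graph whose independent sets have large neighborhoods.

By a theorem of Erd\H{o}s \cite{er}, there are triangle-free graphs $F$ with $n(F)>4q\,\alpha(F)$.
Choose one of minimum order.
For every non-empty independent set $I$ of $F$, we have
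$$n(F)-|N_F[I]|\leq 4q\,\alpha(F-N_F[I])\leq 4q(\alpha(F)-|I|),$$
and hence
\begin{equation}\label{e8}
|N_F[I]|\geq 4q|I|.
\end{equation}
Let $h=2(q\,n(F)+3)$, and write $[j]$ for $\{ 1,\ldots,j\}$.
For $e\in [2]$, let $A_e=V(F)^q\times\{ e\}\times [h]$, and let $A=A_1\cup A_2$.
The graph $G$ is defined as follows.
\begin{itemize}
\item Join every vertex of $A_1$ to every vertex of $A_2$, and to one further vertex $u$.
\item For every $a=(v_1,\ldots,v_q,e,j)\in A$, add $q$ new neighbors $a_1,\ldots,a_q$ of $a$, and give $a_i$ the {\it label} $v_i$.
We call $\{ a,a_1,\ldots,a_q\}$ the {\it star} of $a$.
\item For every $i\in [q]$, join two vertices of $L_i=\{ a_i:a\in A\}$ if their labels are adjacent in $F$.
\end{itemize}
The graphs $G[A\cup\{ u\}]$ and $G[L_i]$ are triangle-free, and there are no edges between distinct sets $L_i$.
Every vertex of $L_i$ has exactly one neighbor in $A\cup\{ u\}$, and every vertex of $A\cup\{ u\}$ has at most one neighbor in $L_i$.
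So $G$ is triangle-free.
Furthermore,
\begin{equation}\label{e9}
\mbox{every dominating set that does not contain $A$ meets each of $L_1,\ldots,L_q$.}
\end{equation}
In particular, $A$ is a minimal dominating set.

\begin{lemma}\label{lemmagamma}
$\Gamma(G)=|A|$.
\end{lemma}
\begin{proof}
Let $D\neq A$ be a minimal dominating set.
For $i\in [q]$, let $T_i$ be the set of labels of the vertices in $D\cap L_i$, which is non-empty by (\ref{e9}).
Let $I_i=T_i\setminus N_F(T_i)$, and note that $I_i$ is independent in $F$.

Form a set $D^*\subseteq D$ by choosing one vertex of $D\cap L_i$ with label $v$ for every $i\in [q]$ and $v\in T_i$,
and one vertex of $D$ from each of the sets $A_1$, $A_2$, and $\{ u\}$ that meets $D$.
Then $|D^*|\leq q\,n(F)+3=h/2$.
Since $D$ dominates $u$, the set $D^*$ dominates $A_e$ for some $e\in [2]$.
It also dominates every vertex of $L_i$ whose label lies in $N_F(T_i)$.

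Every vertex $x\in D\setminus D^*$ lies in a star, and all its neighbors outside of this star are dominated by $D^*$.
So $P(x,D)$ is a non-empty subset of this star that avoids $N[D^*]$.
For $a\in A$, let $c(a)$ be the number of vertices of $D\setminus D^*$ in the star of $a$.

Call $a=(v_1,\ldots,v_q,e',j)$ {\it covered} if $v_i\in N_F[T_i]$ for every $i\in [q]$.
The number $\mu$ of covered vertices is at least $2h$, and exactly half of them lie in $A_e$.
If $a$ is not covered, then some $a_i$ is dominated only by $a$.
In this case, $a\in D$, no other vertex has a private neighbor in the star of $a$, and $c(a)\leq 1$.

For a covered vertex $a$, let $\iota(a)$ be the number of indices $i$ with $v_i\in I_i$.
The value $c(a)$ is at most the number of vertices in the star of $a$ that are not dominated by $D^*$.
So $c(a)\leq\iota(a)$ if $a\in A_e$, and $c(a)\leq\iota(a)+1$ otherwise.
By (\ref{e8}),
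$$\sum_{a\ {\rm covered}}\iota(a)=\sum_{i\in [q]}\frac{\mu|I_i|}{|N_F[T_i]|}\leq\frac{\mu}{4}.$$
Altogether,
$$|D|\leq\frac{h}{2}+(|A|-\mu)+\frac{\mu}{2}+\frac{\mu}{4}\leq |A|.\qedhere$$
\end{proof}
A maximal independent set of $G$ does not contain $A$.
By (\ref{e9}), in any transformation of $A$ to such a set,
the set immediately before the first removal of a vertex of $A$ has order at least $|A|+q$.
Hence, $D_{\Gamma(G)+q-1}(G)$ is disconnected, and $\sigma(G)\geq q$.

For the second statement, let $G$ be any graph for which $D_k(G)$ is disconnected for some $k\geq\Gamma(G)+1$.
By the theorem of Haas and Seyffarth, some vertex of $D_k(G)$ does not $k$-transform to a maximal independent set.
Apply Lemma \ref{lemmagreedy} with $s=1$, and let $a\in A$.
The set $(A-a)\cup S_a$ is a dominating set of $H$ of order at least $m+r+1>\Gamma(H)$, so one of its vertices, say $b$, can be removed.
The vertices of $S_a$ are isolated in this set, and hence $b\in A-a$.
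It follows that every vertex of $S_b$ has a neighbor in $S_a$.
Let $v$ and $v'$ be distinct vertices of $S_b$, with neighbors $z$ and $z'$ in $S_a$, respectively.
If $z=z'$, then $bvzv'b$ is a cycle of length $4$.
Otherwise, $bvzaz'v'b$ is a cycle of length $6$.
This proves Theorem \ref{theorem4}. $\Box$

\end{document}
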